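\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\lk}{lk}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\g}{\overline{g}_2}

\title{A counting proof of the balanced Lower Bound Theorem and its case of equality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Klee and Novik proved that a balanced normal pseudomanifold of dimension $d-1\geq 2$ satisfies $2h_2\geq (d-1)h_1$, and that for $d\geq 4$ equality characterizes the stacked cross-polytopal spheres. We give a short proof of both statements that uses only edge counts and linear algebra over $\Z_2$. It applies to every balanced minimal cycle over $\Z_2$, and so it also shows that normality is not needed in the case of equality.
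\end{abstract}

\section{Introduction}

This paper concerns the smallest possible number of edges in a balanced pseudomanifold. Following Stanley \cite{Stanley}, call a simplicial complex of dimension $d-1$ \textit{balanced} if its vertices are colored with $d$ colors so that adjacent vertices get different colors. The boundary of the $d$-dimensional cross-polytope is an example. So are the color-preserving connected sums of copies of it, which are known as \textit{stacked cross-polytopal spheres}.

The balanced Lower Bound Theorem of Klee and Novik \cite[Theorems 3.4 and 4.1]{KN} is a statement about the number
\begin{equation}\label{g2}
\g:=2h_2-(d-1)h_1=2f_1-3(d-1)f_0+2d(d-1),
\end{equation}
where $f_0$ and $f_1$ count vertices and edges. It says that $\g\geq 0$ for balanced normal $(d-1)$-pseudomanifolds with $d\geq 3$, and that for $d\geq 4$ those with $\g=0$ are exactly the stacked cross-polytopal spheres.

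In \cite{KN} the inequality is derived from Fogelsanger's theorem on generic rigidity \cite{Fogelsanger}. The case of equality takes an induction on dimension, an analysis of missing faces by means of stresses, a theorem on cutting manifolds along missing facets, and a separate argument for flag $3$-manifolds. We know of no other proof of that case for normal pseudomanifolds. Can one get by with counting edges? We show that one can. The plan is as follows.

\begin{itemize}
\item In Section 2, we pass from pseudomanifolds to the larger class of minimal cycles over $\Z_2$, and we extend $\g$ to a function $\gamma$ on sets of vertices.

\item In Section 3, we prove the inequality, see Theorem \ref{inequality}. One Euler characteristic count takes the place of rigidity theory.

\item In Section 4, we settle the case of equality for all $d\geq 4$ at once, see Theorem \ref{equality}. If $\g=0$, then a vertex of small degree leads to a cross-polytope in the graph, and adding this cross-polytope modulo $2$ removes an edge. Hence the complex is a sum of cross-polytopes, and a last count shows that the sum is a connected sum.
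\end{itemize}

The proof uses no rigidity theorem, no earlier lower bound theorem, and no facts about manifolds or planar graphs. It does borrow ideas from earlier work; these are listed in Section \ref{history}.

\section{Preliminaries}

\subsection{Balanced cycles and circuits}

We identify a pure simplicial complex with its finite family of \textit{facets}. Its \textit{faces} are the subsets of facets, its \textit{ridges} are the faces of codimension one, and its vertices and edges form its \textit{graph}. We write $V(Z)$ for the vertex set of $Z$. The \textit{link} of a face $\tau$ is $\lk_Z(\tau):=\{F\setminus\tau : \tau\subseteq F\in Z\}$. Families of $k$-sets are treated as chains over $\Z_2$. Thus the \textit{sum} $Z+Z'$ is the symmetric difference, and the \textit{boundary} $\partial Z$ consists of the $(k-1)$-sets that lie in an odd number of members of $Z$.

\begin{definition}
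Fix $k\geq 1$ colors. A \textit{balanced cycle} with these colors is a family $Z$ of $k$-sets, each having one vertex of every color, such that $\partial Z=\emptyset$. A \textit{balanced circuit} is a nonempty balanced cycle that contains no other nonempty cycle.
\end{definition}

Sums of cycles are cycles, and so is the link in a cycle of any face other than a facet. Removing circuits one at a time shows that every cycle is a disjoint union of circuits.

A \textit{pseudomanifold} is a pure complex in which each ridge lies in exactly two facets, and any two facets are joined by a sequence of facets with consecutive terms sharing a ridge. A subcycle that contains a facet must contain the adjacent facets, so \textit{every balanced pseudomanifold is a balanced circuit}. A \textit{normal pseudomanifold} is a connected pure complex in which each ridge lies in exactly two facets and all smaller faces have connected links. It is a pseudomanifold \cite[Lemma 2.1]{BD}: by induction on dimension the facets through any one vertex are joined by such sequences, and connectivity does the rest.

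Given two vertices of each of $k$ colors, the $2^k$ sets that take one vertex from each pair form a balanced cycle. For brevity we call it a \textit{cross-polytope}. It is a \textit{cross-polytope in} a graph $G$ if all of its edges belong to $G$. If the vertex sets of $Z$ and $Z'$ intersect exactly in a common facet, then $Z+Z'$ is their \textit{balanced connected sum}. A stacked cross-polytopal sphere is obtained from a cross-polytope by repeatedly taking the balanced connected sum with a further cross-polytope.

\begin{lemma}\label{two}
A nonempty balanced cycle has at least two vertices of each of its colors. If $a$ and $b$ are its only vertices of some color, then exchanging $a$ and $b$ takes facets to facets. If it has only two vertices of each color, then it is a cross-polytope. In particular, cross-polytopes are circuits.
\end{lemma}

\begin{proof}
Delete the vertex of a given color from a facet. The resulting ridge lies in a second facet, which has a different vertex of that color. This gives the first two claims, and the others follow from them.
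\end{proof}

\subsection{Counting edges}

Let $G$ be a properly colored graph. For a set $W$ of vertices, let $e(W)$ be the number of edges with both ends in $W$. For a set $S$ of colors, let $W_S$ consist of the vertices of $W$ with colors in $S$. If exactly $k$ colors occur in $W$, put
\[
\gamma(W):=2e(W)-3(k-1)|W|+2k(k-1).
\]
For $k=3$ this is $2(e(W)-3|W|+6)$. If $G$ is the graph of a balanced circuit $\Delta$, then $\gamma(V(\Delta))=\g(\Delta)$ by \eqref{g2}.

\begin{lemma}\label{count}
Let $W$ be a set of vertices with $k\geq 3$ colors.
\begin{enumerate}
\item $(k-2)\gamma(W)=\sum_S\gamma(W_S)$, where $S$ runs over the triples of colors of $W$.
\item If $W=A\cup B$, all $k$ colors occur in $A\cap B$, and $m$ edges join $A\setminus B$ to $B\setminus A$, then
$\gamma(A\cup B)+\gamma(A\cap B)=\gamma(A)+\gamma(B)+2m$.
\item If $a,b$ are two vertices of the same new color, both adjacent to all of $W$, then $\gamma(W\cup\{a,b\})=\gamma(W)+|W|-2k$.
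\item If $|W|\leq 2k$, then $\gamma(W)\leq 0$. Equality holds if and only if $W$ is a $k$-clique or the vertex set of a cross-polytope in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
In Part 1 there are $\binom{k}{3}$ triples; an edge is counted by $k-2$ of them and a vertex by $\binom{k-1}{2}$. Parts 2 and 3 are immediate from the definition. For Part 4, let $n_1,\ldots,n_k$ be the sizes of the color classes of $W$. Then $2e(W)\leq |W|^2-\sum n_i^2\leq\frac{k-1}{k}|W|^2$, that is,
\[
\gamma(W)\leq \tfrac{k-1}{k}\,(|W|-k)(|W|-2k).
\]
This is an equality exactly when the $n_i$ are equal and all vertices of $W$ of different colors are adjacent.
\end{proof}

\section{The lower bound for balanced circuits}

\subsection{History}\label{history}

The classical Lower Bound Theorem goes back to Barnette \cite{Barnette}, and its connection with rigidity to Kalai \cite{Kalai}. Before \cite{KN}, the balanced inequality was known for spheres by Goff, Klee, and Novik \cite{GKN} and for manifolds by Browder and Klee \cite{BK}. Algebraic methods later gave stronger results for polytopes \cite{JM, Adiprasito} and for homology manifolds \cite{JMNS}. Oba \cite[Corollary 4.4]{Oba} extended the inequality to minimal cycles over any abelian group, using Fogelsanger's decomposition and vertex splitting, and asked when equality holds in that class \cite[Remark 4.5]{Oba}.

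Four ideas below come from the literature. Averaging over triples of colors is due to \cite{GKN}. Replacing generic rigidity by a count of the edges that meet a set of vertices was proposed by Gromov \cite[Section 2.4.10]{Gromov} and carried out, in the non-balanced setting, by Tay \cite{Tay} and by Bagchi and Datta \cite{BD}. For surfaces, Lemma \ref{monotone} is the combinatorial $3$-rigidity proved in the last two papers. Running an induction by modifying a minimal cycle and splitting the result into minimal cycles is Fogelsanger's idea \cite{Fogelsanger}; we use the mod $2$ language of Cruickshank, Jackson, and Tanigawa \cite{CJT}, who treated the non-balanced case of equality for circuits. Finally, the count on the intersection of two vertex links in Lemma \ref{extend} is modeled on the one for flag $3$-manifolds in \cite[Lemma 4.7]{KN}.

\subsection{The inequality}

\begin{theorem}\label{inequality}
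Let $\Delta$ be a balanced circuit with $d\geq 3$ colors, for instance a balanced normal $(d-1)$-pseudomanifold. Then $\g(\Delta)\geq 0$.
\end{theorem}

For each triple of colors, we will start from a triangle and add the other vertices in batches, gaining at least three edges per vertex. The first lemma describes one batch.

\begin{lemma}\label{euler}
Let $W$ be a set of vertices, and let $T$ be a family of triangles, none contained in $W$. Suppose that $\partial T$ is nonempty and lies inside $W$, and that no proper subfamily of $T$ has this property. Let $U$ and $E$ be the sets of vertices and edges of $T$ that are not contained in $W$. Then $|E|\geq 3|U|$.
\end{lemma}

\begin{proof}
Each edge of $E$ lies in at least two triangles of $T$. The graph $\partial T$ is nonempty and has even degrees, so it has at least three edges, and none of them is in $E$. Hence $3|T|\geq 2|E|+3$.

Now consider the relative chain complex $\Z_2^T\to\Z_2^E\to\Z_2^U$, in which faces contained in $W$ are set to zero. The kernel of the first map is $\{\emptyset,T\}$. Indeed, if it had another element $T'$, then one of $T'$ and $T\setminus T'$ would have a nonempty boundary inside $W$, against minimality. The triangles of a connected component of $T$ form an element of this kernel, so $T$ is connected. As $T$ meets $W$, each $u\in U$ is joined to $W$ by a path with edges in $E$, and so the second map is onto. Therefore $|E|\geq |U|+|T|-1$, and
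\[
3|E|\geq 3|U|+3|T|-3\geq 3|U|+2|E|. \qedhere
\]
\end{proof}

\begin{lemma}\label{monotone}
Let $\Delta$ be a balanced circuit with vertex set $V$, and let $S$ be a triple of its colors. If $W\subseteq V_S$ contains a triangle of $\Delta$, then $\gamma(W)\leq\gamma(V_S)$ in the graph of $\Delta$.
\end{lemma}

\begin{proof}
Assume $W\neq V_S$. It suffices to find a nonempty $U\subseteq V_S\setminus W$ with $\gamma(W\cup U)\geq\gamma(W)$, since we can then repeat with $W\cup U$.

The facets $F$ with $F_S\not\subseteq W$ form a nonempty proper subfamily of the circuit $\Delta$, so some ridge $R$ lies in an odd number of them. By parity, $R$ also lies in a facet $F$ with $F_S\subseteq W$. Thus the color missing from $R$ belongs to $S$, and $M:=\lk_\Delta(R\setminus R_S)$ is a cycle with color set $S$.

Let $T_0$ consist of the triangles of $M$ not contained in $W$. Then $\partial T_0$ contains the edge $R_S$ by the choice of $R$, and it lies inside $W$ because $\partial T_0=\partial(M\setminus T_0)$. Apply Lemma \ref{euler} to a minimal $T\subseteq T_0$ whose boundary is nonempty and inside $W$. We obtain a nonempty $U\subseteq V_S\setminus W$ with $e(W\cup U)\geq e(W)+3|U|$, as required.
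\end{proof}

\begin{proof}[Proof of Theorem \ref{inequality}]
Taking $W$ to be a triangle in Lemma \ref{monotone} gives $\gamma(V_S)\geq 0$ for every triple $S$. Now sum over $S$ and use Lemma \ref{count}(1).
\end{proof}

\section{Extremal cases}

The aim of this section is the following characterization.

\begin{theorem}\label{equality}
Let $\Delta$ be a balanced circuit with $d\geq 4$ colors, for instance a balanced normal $(d-1)$-pseudomanifold. Then $\g(\Delta)=0$ if and only if $\Delta$ is a stacked cross-polytopal sphere.
\end{theorem}

The graph of a stacked cross-polytopal sphere is built by gluing graphs of cross-polytopes along $d$-cliques, so it has $\g=0$ by Parts 2 and 4 of Lemma \ref{count}. For the converse we need four lemmas. In all of them \textit{$\Delta$ is a balanced circuit with $d\geq 4$ colors and $\g(\Delta)=0$}. Its vertex set is $V$, its graph is $G$, and $\gamma$ is computed in $G$.

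\begin{lemma}\label{bounds}
Let $W\subseteq V$ have $k\geq 3$ colors.
\begin{enumerate}
\item If $W=V(Z)$ for a balanced circuit $Z$ whose edges lie in $G$, then $\gamma(W)\geq\g(Z)\geq 0$.
\item If $W$ contains a face of $\Delta$ with $k$ vertices, then $\gamma(W)\leq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is Theorem \ref{inequality} applied to $Z$. For Part 2, the numbers $\gamma(V_S)$ with $|S|=3$ are nonnegative and sum to zero, so they all vanish. By Lemma \ref{monotone}, $\gamma(W_S)\leq 0$ for every triple $S$ of colors of $W$. Now use Lemma \ref{count}(1).
\end{proof}

\begin{lemma}\label{edge}
The link of some edge of $\Delta$ is a cross-polytope.
\end{lemma}

\begin{proof}
By \eqref{g2}, the average degree of $G$ is less than $3(d-1)$. So the link of some vertex $u$ has at most two vertices in one of its $d-1$ colors. By Lemma \ref{two} it has exactly two, say $a$ and $b$, and the edges $\{u,a\}$ and $\{u,b\}$ have the same link $L$. The vertices of $L$ are the neighbors of $u$ other than $a$ and $b$.

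Fix a vertex $x$ of $L$, of color $i$ say. Let $j$ be any other color of $L$, and put $X:=V(L)_{\{i,j\}}$. The set $X\cup\{a,b\}$ has three colors and contains a triangle of $\Delta$. By Lemma \ref{bounds}(2),
\[
e(X)+2|X|=e(X\cup\{a,b\})\leq 3(|X|+2)-6,
\]
and so $e(X)\leq|X|$. By Lemma \ref{two}, applied to the vertex links of $L$, each vertex of $X$ has at least two neighbors in $X$. Hence each has exactly two. In particular, $\lk_\Delta(\{u,x\})$ has at most two vertices of color $j$. This holds for every $j$, and also for the color of $a$ and $b$. By Lemma \ref{two}, this link is a cross-polytope.
\end{proof}

\begin{lemma}\label{extend}
Let $\tau$ be an edge of $\Delta$ whose link is a cross-polytope. Then there is a cross-polytope $C$ in $G$ that has the same facets through $\tau$ as $\Delta$.
\end{lemma}

\begin{proof}
Write the vertex set of $\lk_\Delta(\tau)$ as $\{a,b\}\cup Y$, where $a$ and $b$ have the same color and $Y$ has two vertices of each of the remaining $d-3\geq 1$ colors. Choose a ridge $R\supseteq\tau$ such that $R\cup\{a\}$ and $R\cup\{b\}$ are facets. In each of the cycles $\lk_\Delta(a)$ and $\lk_\Delta(b)$, choose a circuit containing $R$. Let $A$ and $B$ be the vertex sets of these two circuits, and let $N:=A\cap B$.

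In either circuit, the link of $\tau$ is a nonempty cycle with $d-3$ colors and with vertices in $Y$, so it uses all of $Y$ by Lemma \ref{two}. Thus $N\supseteq\tau\cup Y$, and $|N|\geq 2d-4>d-1$.

The sets $A$, $B$, $A\cup B$, and $N$ have $d-1$ colors and contain $R$. Lemmas \ref{count}(2) and \ref{bounds} give
\[
\gamma(N)\geq\gamma(A)+\gamma(B)-\gamma(A\cup B)\geq 0.
\]
The set $N\cup\{a,b\}$ contains a facet of $\Delta$, so Lemmas \ref{count}(3) and \ref{bounds}(2) give
\[
\gamma(N)+|N|-2(d-1)=\gamma(N\cup\{a,b\})\leq 0.
\]
Altogether, $d-1<|N|\leq 2(d-1)$ and $\gamma(N)\geq 0$. By Lemma \ref{count}(4), $N$ is the vertex set of a cross-polytope in $G$. Hence $N\cup\{a,b\}$ is the vertex set of a cross-polytope $C$ in $G$ with $d$ colors. Both $\lk_C(\tau)$ and $\lk_\Delta(\tau)$ are the cross-polytope on $\{a,b\}\cup Y$.
\end{proof}

From here on, all cross-polytopes have $d$ colors.

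\begin{lemma}\label{sum}
$\Delta$ is a sum of cross-polytopes in $G$.
\end{lemma}

\begin{proof}
We use induction on the number of edges. Take $\tau$ and $C$ from Lemmas \ref{edge} and \ref{extend}. The graph of the cycle $\Delta+C$ is contained in $G-\tau$. Write this cycle as a (possibly empty) disjoint union of circuits, and let $Z$ be one of them. Since $C$ is a circuit and has the edge $\tau$, we have $Z\not\subseteq C$. So $Z$ shares a facet with $\Delta$, and Lemma \ref{bounds} gives $0\leq\g(Z)\leq\gamma(V(Z))\leq 0$. By induction, each such $Z$ is a sum of cross-polytopes in $G$. Adding these sums to $C$ gives $\Delta$.
\end{proof}

It remains to put the summands in a suitable order.

\begin{proof}[Proof of Theorem \ref{equality}]
Let $\g(\Delta)=0$. By Lemma \ref{sum}, $\Delta$ is a sum of distinct cross-polytopes in $G$. We select summands one at a time, starting with one that shares a facet with $\Delta$. Let $\Sigma$ be the sum of those selected so far, and let $W$ be the union of their vertex sets. We maintain three properties, all of which hold at the start:
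\begin{enumerate}
\item[(i)] $\Sigma$ is a stacked cross-polytopal sphere with vertex set $W$;
\item[(ii)] $\gamma(W)=0$;
\item[(iii)] every cross-polytope in $G$ with all vertices in $W$ has been selected.
\end{enumerate}

Suppose $\Sigma\neq\Delta$. As $\Delta$ is a circuit, some facet $F$ of $\Sigma$ is not in $\Delta$, and so $F$ belongs to a summand $C$ that has not been selected. Put $I:=W\cap V(C)$. Then $F\subseteq I$, and $|I|<2d$ by (iii). Let $m$ be the number of edges between $W\setminus I$ and $V(C)\setminus I$. Since $W$ contains a facet of $\Delta$ and $\gamma(W)=\gamma(V(C))=0$, Lemmas \ref{bounds}(2) and \ref{count}(2) give
\[
0\geq\gamma(W\cup V(C))=2m-\gamma(I).
\]
By Lemma \ref{count}(4), this forces $I=F$, $m=0$, and $\gamma(W\cup V(C))=0$.

Now select $C$. Then $\Sigma+C$ is a balanced connected sum, so (i) and (ii) persist. For (iii), take a cross-polytope in $G$ with vertices in $W\cup V(C)$. Its vertices outside $F$ include all $d$ colors, so they span a connected graph. Because $m=0$, they lie either all in $W$ or all in $V(C)$. Hence this cross-polytope was selected earlier or equals $C$.

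There are finitely many summands, so the process ends with $\Sigma=\Delta$.
\end{proof}

\begin{remark}
The hypothesis $d\geq 4$ is used in Lemma \ref{extend}, and it cannot be dropped. The suspension of a hexagon is a balanced $2$-sphere with $\g=0$ and eight vertices, whereas the number of vertices of a stacked cross-polytopal $2$-sphere is divisible by three.
\end{remark}

\begin{remark}
Theorem \ref{equality} covers all balanced pseudomanifolds with $d\geq 4$, normal or not. For such $d$ it answers Oba's question \cite[Remark 4.5]{Oba} when the coefficient group is $\Z_2$. We make no claim about other coefficient groups.
\end{remark}

\end{document}
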